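\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\cs}{\mathcal S}
\newcommand{\zc}{\mathcal Z(\mathcal C)}
\newcommand{\ma}{\mathbf A}
\newcommand{\unu}{\mathbf 1}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\triv}[1]{\mathcal C^{\mathrm{triv}}_{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
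\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}

\title[Subalgebras of \'etale algebras]{An elementary proof that subalgebras of \'etale algebras are \'etale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davydov, Nikshych and Ostrik asked whether a subalgebra of an \'etale algebra in a braided fusion category must be \'etale. Burciu proved this for pseudo-unitary non-degenerate categories, and the general case follows from the theorem of Coulembier, Stroi\'nski and Zorman on exact algebras. We give a short direct proof of the general case, based on a Nakayama lemma for connected algebras. We then deduce, for any fusion category and without character theory, Burciu's description of the fusion subcategories by trivial actions of subalgebras of the adjoint algebra.
\end{abstract}

\maketitle

\section{Introduction}

Is every subalgebra of an \'etale algebra in a braided fusion category again \'etale? The question was raised in \cite[Remark 3.4]{DNO}. Its most important instance concerns the \emph{adjoint algebra} $\ma=R(\unu)$ of a fusion category $\cc$, where $R$ is right adjoint to the forgetful functor $\zc\to\cc$. By \cite[Theorem 4.10]{DMNO}, the \'etale subalgebras of $\ma$ classify the fusion subcategories of $\cc$.

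The algebra $\ma$ acts on all objects of $\cc$, see \cite{Sh}. For a subalgebra $L$, let $\triv L$ consist of the objects on which $L$ acts trivially (Definition \ref{deftriv}). Burciu \cite{Bu} showed that, when $\cc$ is pseudo-unitary, every $L$ is \'etale and every fusion subcategory is some $\triv L$. From this he answered the question for pseudo-unitary non-degenerate braided categories. His proof uses internal characters, the Fourier transform and conjugacy class sums to compute a dimension, which is then compared with the one in \cite[Theorem 4.10]{DMNO}.

The question has since been settled in general. Coulembier, Stroi\'nski and Zorman proved that an algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideal \cite[Theorem 7.1]{CSZ}. Ostrik and Utiralova recorded the positive answer as a case of a statement on commutative exact algebras \cite[Proposition 5.6(1), Remark 5.7]{OU}; see also \cite[Lemma 2.3]{SY1} and \cite[Lemma 4.2]{LZ}. Granting \cite{CSZ}, the deduction is immediate, because a nilpotent ideal of the subalgebra generates a nilpotent ideal of the ambient algebra. The work then lies in \cite{CSZ}, which matches ideals of an algebra with stable ideals in a category of projective modules, extends a theorem on $2$-representations, and builds a theory of radicals. One also needs the theorem that, in characteristic zero, an algebra with semisimple module category is separable. The correspondence with subcategories has been extended in \cite{DNRX} and, to finite tensor categories, in \cite{SY2}.

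The purpose of this note is to prove the three main theorems of \cite{Bu} without any of these tools. What we contribute is the proof, and we do not treat non-semisimple categories. Neither pseudo-unitarity nor non-degeneracy is needed.

\begin{thm}\label{main1}
Let $\cc$ be a fusion category. All unitary subalgebras $L$ of $\ma$ in $\zc$ are connected and \'etale, and $L\mapsto\triv L$ is a bijection from the set of these subalgebras onto the set of fusion subcategories of $\cc$.
\end{thm}

In \cite{Bu} the next result is derived from the first one. Here it is proved first, directly from the definitions.

\begin{thm}\label{main2}
In a braided fusion category, every unitary subalgebra $L$ of an \'etale algebra $A$ is \'etale.
\end{thm}

For connected $L$ the proof has three steps. A Nakayama lemma, obtained from one identity for Frobenius--Perron dimensions, shows that $L$ is simple. The natural pairing on $L$ is therefore non-degenerate, and its inverse is a central element $e\colon\unu\to L\ot L$. Finally, $e$ can be normalized to a separability idempotent because the ordinary algebra $\Hom(\unu,A\ot A)$ has no nilpotents.

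Write $LM$ for the product of two subalgebras inside $\ma$. The lattice operations take the following form.

\begin{thm}\label{main3}
For unitary subalgebras $L,M$ of the adjoint algebra of a fusion category $\cc$,
\[
\triv L\cap\triv M=\triv{LM},\qquad \triv L\vee\triv M=\triv{L\cap M}.
\]
\end{thm}

In \cite{Bu} this is phrased through subcategories $\cs_L$ defined by characters. They agree with $\triv L$ by Proposition \ref{compare}.

Several ideas used below are not ours. Perron--Frobenius arguments on projective objects appear in \cite{EO} and in \cite{KMMZ}, on which \cite{CSZ} builds. Lemma \ref{nak} is an argument of this kind, and its statement also follows from \cite{CSZ}. The link between simplicity and non-degeneracy of the pairing goes back to \cite{KO}. The algebra $\Hom(\unu,A\ot A)$ is a form of the convolution algebra of \cite{BD}. In the symmetric setting its idempotents describe \'etale subalgebras in \cite{HS}, and \cite{ES} shows that, in a semisimple pre-Tannakian category, a simple subalgebra of an \'etale algebra is \'etale. The element $z_\cd$ of Section \ref{secmain1} is the idempotent $\ell_0$ of \cite{Bu}.

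The note is organized as follows. Section \ref{prelim} lists the standard facts that we use. Section \ref{secmain2} contains the whole proof of Theorem \ref{main2}. In Section \ref{secmain1} we prove Theorems \ref{main1} and \ref{main3}, and compare $\triv L$ with the subcategories of \cite{Bu} and \cite{DMNO}.

The ground field $\kk$ is algebraically closed of characteristic zero, although Section \ref{secmain2} is valid in any characteristic. Our terminology is that of \cite{EGNO}.

\section{Preliminaries}\label{prelim}

Associativity and unit constraints are suppressed. Duality morphisms are written $\ev_X\colon X^*\ot X\to\unu$ and $\coev_X\colon\unu\to X\ot X^*$.

Let $\cc$ be a fusion category and put $d=\FPdim$. The function $d$ is additive, multiplicative, and positive on non-zero objects. For every object $X$,
\begin{equation}\label{reg}
\sum_{Y\in\Irr(\cc)}d(Y)\,[X\ot Y]=d(X)\sum_{Y\in\Irr(\cc)}d(Y)\,[Y]
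\end{equation}
in $K_0(\cc)\ot\mathbb R$, see \cite[Section 3.3]{EGNO}. Indeed, by Frobenius reciprocity the coefficient of a simple object $Z$ on the left is $d(X^*\ot Z)$.

\subsection{On algebras and their modules}\label{alg}
The multiplication and unit of an algebra are denoted by $m$ and $u$. A subalgebra is \emph{unitary} if it contains the unit. An algebra $L$ is \emph{connected} if $\Hom(\unu,L)=\kk$. For a right $L$-module $M$ and a subobject $I\subseteq L$, let $MI$ be the image of $M\ot I\to M$. Such products are associative, since $\ot$ is exact. Ideals are two-sided unless stated otherwise.

A free module $X\ot L$ is projective, as $\Hom_L(X\ot L,-)=\Hom_\cc(X,-)$ is exact, and every module $M$ is a quotient of $M\ot L$. Modules have finite length. Hence the Krull--Schmidt theorem holds for them, and they have projective covers.

An algebra $A$ is \emph{separable} if $m$ has a section as a map of bimodules. Equivalently, there is $e\colon\unu\to A\ot A$ with $me=u$ and
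\begin{equation}\label{central}
(m\ot\id)(\id\ot e)=(\id\ot m)(e\ot\id).
\end{equation}
In that case every $A$-bimodule $M\cong A\ot_AM\ot_AA$ is a direct summand of the projective bimodule $A\ot M\ot A$. So \emph{the category of $A$-bimodules is semisimple}.

An algebra in a braided fusion category is \emph{\'etale} if it is commutative and separable. We do not require connectedness, which in any case passes to unitary subalgebras. In a commutative algebra $UV=VU$ for all subobjects $U,V$, so one-sided ideals are two-sided.

\subsection{On the adjoint algebra}\label{adj}
This subsection is needed only in Section \ref{secmain1}. Half-braidings are written $\sigma_{V,X}\colon V\ot X\to X\ot V$, and the forgetful functor $\zc\to\cc$ is omitted from the notation. The center $\zc$ is a braided fusion category \cite[Theorem 2.15]{ENO}, and $\ma$ is a connected \'etale algebra in it \cite[Lemma 3.5]{DMNO}. For the remaining facts see \cite[Section 3]{Sh}.

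The counit $\eps\colon\ma\to\unu$ of the adjunction is an algebra morphism in $\cc$. For $V\in\zc$ it gives a bijection
\begin{equation}\label{adjunction}
\Hom_{\zc}(V,\ma)\to\Hom_\cc(V,\unu),\qquad g\mapsto\eps g .
\end{equation}
The morphisms $\alpha_X=(\id_X\ot\eps)\sigma_{\ma,X}\colon\ma\ot X\to X$ make each $X\in\cc$ a left $\ma$-module, naturally in $X$. The hexagon axiom gives
\begin{equation}\label{hex}
\alpha_{X\ot Y}=(\id_X\ot\alpha_Y)(\sigma_{\ma,X}\ot\id_Y).
\end{equation}
Finally, the $\alpha_Y$ exhibit $\ma$ as the end $\int_Y Y\ot Y^*$. That is, for $W,X\in\cc$ there is a bijection
\begin{equation}\label{end}
\Hom_\cc(W,X\ot\ma)\to\Nat(W\ot-,X\ot-)
\end{equation}
sending $h$ to the family $(\id_X\ot\alpha_Y)(h\ot\id_Y)$.

\section{On subalgebras of \'etale algebras}\label{secmain2}

\subsection{A Nakayama lemma for connected algebras}

\begin{lem}\label{nak}
Let $L$ be a connected algebra in a fusion category $\cc$, and let $I\neq L$ be an ideal. If a right $L$-module $M$ satisfies $MI=M$, then $M=0$.
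\end{lem}

\begin{proof}
Decompose a projective module $Q$ into indecomposables, and let $w(Q)$ be the sum of $d(P)$ over those summands $P$ for which $PI=P$. By Krull--Schmidt, $w$ is well defined and additive. The module $L$ is indecomposable, since $\End_L(L)=\kk$, and $LI\neq L$. Thus $w(L)=0$.

The property $PI=P$ passes from $P$ to $X\ot P$ and to its direct summands. Hence $w(X\ot Q)\geq d(X)w(Q)$ for all $X\in\cc$. On the other hand, applying the additive function $V\mapsto w(V\ot L)$ to \eqref{reg} gives
\[
\sum_{Y\in\Irr(\cc)}d(Y)\Big(w(X\ot Y\ot L)-d(X)\,w(Y\ot L)\Big)=0 .
\]
All terms are non-negative, so all vanish. The term $Y=\unu$ says that $w(X\ot L)=d(X)w(L)=0$. Therefore $w$ is zero on all projective modules.

Let $P\to M$ be a projective cover. The submodule $PI$ maps onto $MI=M$, so $PI=P$. Then $d(P)=w(P)=0$, and $M=0$.
\end{proof}

\subsection{On the algebra $\Hom(\unu,A\ot A)$}
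Let $A$ be an \'etale algebra in a braided fusion category $\cb$. On the vector space $\Gamma=\Hom_\cb(\unu,A\ot A)$ put
\[
x*y=(m\ot m)(\id\ot y\ot\id)\,x .
\]

\begin{lem}\label{reduced}
The algebra $\Gamma$ is commutative and semisimple. In particular, it has no non-zero nilpotent elements.
\end{lem}

\begin{proof}
The map $y\mapsto(m\ot m)(\id\ot y\ot\id)$ identifies $\Gamma^{\mathrm{op}}$ with the endomorphism algebra of the free bimodule $A\ot A$. This algebra is semisimple because the category of bimodules is.

Let $c=c_{A,A}$ be the braiding. Its naturality with respect to $y$ and $x$ gives
\begin{align*}
(c\ot\id)(\id\ot y)&=(\id\ot c^{-1})(y\ot\id),\\
(\id\ot c^{-1})(c^{-1}\ot\id)(\id\ot x)&=x\ot\id .
\end{align*}
Using these in turn, $(c\ot c^{-1})(\id\ot y\ot\id)x=(\id\ot x\ot\id)y$. Compose with $m\ot m$. Since $mc=m=mc^{-1}$, we get $x*y=y*x$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
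We begin with the connected case, in a slightly more precise form.

\begin{prop}\label{sep}
Let $L$ be a connected unitary subalgebra of an \'etale algebra $A$ in $\cb$. There is $e\colon\unu\to L\ot L$ satisfying \eqref{central} and $me=u$, such that $(\ev_L\ot\id)(\id\ot e)\colon L^*\to L$ is invertible. In particular, $L$ is \'etale.
\end{prop}

\begin{proof}
\emph{Step 1: $L$ is simple.} Let $I\neq L$ be an ideal of $L$. By commutativity $M=AI$ is an ideal of $A$. As bimodules are semisimple, $A=M\oplus M'$ for some ideal $M'$, and $MM'\subseteq M\cap M'=0$. Thus
\[
M=MA=MM=MAI=MI .
\]
Lemma \ref{nak} gives $M=0$, so $I=0$.

\smallskip
\emph{Step 2: a central element.} Choose $\lambda\colon L\to\unu$ with $\lambda u=1$ and put $b=\lambda m$. Define $\phi\colon L\to L^*$ by $\ev_L(\phi\ot\id)=b$. Its kernel is the largest subobject $I$ such that $b$ vanishes on $I\ot L$. Since $b(m\ot\id)=b(\id\ot m)$, this is a right ideal, hence an ideal. It is proper because $b(u\ot u)=1$. By Step 1, $\phi$ is a monomorphism, and it is invertible because $L$ and $L^*$ have the same length.

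Put $e=(\id\ot\phi^{-1})\coev_L$. Then $e\neq0$ and
\[
(\id\ot b)(e\ot\id)=\id_L,\qquad(\ev_L\ot\id)(\id\ot e)=\phi^{-1}.
\]
The map $s\mapsto(\id\ot b)(s\ot\id)$ is injective on $\Hom(L,L\ot L)$, since $\phi$ is invertible. It sends both sides of \eqref{central} to $m$. So $e$ satisfies \eqref{central}.

\smallskip
\emph{Step 3: normalization.} As $L$ is connected, $me=tu$ for some $t\in\kk$. Regard $e$ as a non-zero element of $\Gamma$. Applying \eqref{central} to the inner copy of $e$, we find
\[
e*e=(m\ot m)(\id\ot e\ot\id)\,e=(\id\ot m)(e\ot me)=te .
\]
By Lemma \ref{reduced}, $t\neq0$. Then $t^{-1}e$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It remains to reduce to the connected case. The algebra $\Hom(\unu,L)$ embeds in $\Gamma$ by $a\mapsto a\ot u$, so it is a product of copies of $\kk$. Its primitive idempotents $p_i$ give decompositions $L=\prod p_iL$ and $A=\prod p_iA$. Here $p_iL$ is a connected unitary subalgebra of the \'etale algebra $p_iA$. Each $p_iL$ is \'etale by Proposition \ref{sep}, and so is their product.
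\end{proof}

\begin{rem}
Only Lemma \ref{nak} uses that there are finitely many simple objects. Some such input is unavoidable: the Delannoy category is semisimple and symmetric, yet it contains a non-\'etale subalgebra of an \'etale algebra \cite[Example 3.4]{ES}.
\end{rem}

\section{Proof of Theorem \ref{main1}}\label{secmain1}

In this section $\cc$ is any fusion category. Subobjects and subalgebras of $\ma$ are taken in $\zc$.

\subsection{On the full subcategories $\triv V$}

\begin{defn}[cf.\ \cite{Bu}]\label{deftriv}
A subobject $V\subseteq\ma$ \emph{acts trivially} on $X\in\cc$ if $\alpha_X$ and $\eps\ot\id_X$ agree on $V\ot X$. The full subcategory of all such $X$ is denoted by $\triv V$.
\end{defn}

\begin{lem}\label{basic}
Let $U,V$ be subobjects of $\ma$. Then $\triv V$ is a fusion subcategory of $\cc$, and
\[
\triv{U+V}=\triv U\cap\triv V\subseteq\triv{UV}.
\]
Consequently $\triv V=\triv L$, where $L$ is the unitary subalgebra generated by $V$.
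\end{lem}

\begin{proof}
Put $f=\eps|_V$. Then $X\in\triv V$ if and only if
\begin{equation}\label{commutes}
(\id_X\ot f)\,\sigma_{V,X}=f\ot\id_X .
\end{equation}
This holds for $X=\unu$. It is stable under direct sums and summands by naturality, and under tensor products by the hexagon axiom. It is stable under duals because $\sigma_{V,X^*}^{-1}$ is obtained from $\sigma_{V,X}$ by bending the two $X$-strands.

The equality for $U+V$ is clear. Both $\alpha_X$ and $\eps\ot\id_X$ are actions of $\ma$ on $X$. So they agree on the unit, and they agree on $UV$ whenever they agree on $U$ and $V$. The last assertion follows, since $L=\unu+V+VV+\cdots$.
\end{proof}

\subsection{On the subobject attached to a fusion subcategory}
Let $\cd\subseteq\cc$ be a fusion subcategory. For $Y\in\cc$ let $p_Y\in\End(Y)$ be the projection onto the sum of the isotypic components belonging to $\cd$. It is natural in $Y$, so by \eqref{end} there is a unique $z_\cd\colon\unu\to\ma$ in $\cc$ with
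\[
\alpha_Y(z_\cd\ot\id_Y)=p_Y\quad\text{for all }Y.
\]
By \eqref{adjunction} there is a unique $g_\cd\colon\ma^*\to\ma$ in $\zc$ with
\[
\eps g_\cd=\ev_\ma(\id\ot z_\cd).
\]
Let $V_\cd\subseteq\ma$ be the image of $g_\cd$.

\begin{prop}\label{onto}
One has $\triv{V_\cd}=\cd$.
\end{prop}

\begin{proof}
Write $z=z_\cd$ and $f=\eps g_\cd$. An object $X$ lies in $\triv{V_\cd}$ exactly when $(\id_X\ot f)\sigma_{\ma^*,X}=f\ot\id_X$. We claim that this is equivalent to
\begin{equation}\label{zcomm}
\id_X\ot z=\sigma_{\ma,X}(z\ot\id_X).
\end{equation}
Since $\ev_\ma$ is a morphism in $\zc$, for any $h\colon X\to X\ot\ma$ we have
\[
(\id_X\ot\ev_\ma)(\sigma_{\ma^*,X}\ot\id)(\id\ot h)=(\ev_\ma\ot\id_X)(\id\ot\sigma_{\ma,X}^{-1}h).
\]
Call this morphism $T(h)$. The right-hand expression shows that $T$ is injective. It sends the two sides of \eqref{zcomm} to $(\id_X\ot f)\sigma_{\ma^*,X}$ and $f\ot\id_X$, which proves the claim.

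By \eqref{end} and \eqref{hex}, Equation \eqref{zcomm} says that
\[
\id_X\ot p_Y=p_{X\ot Y}\quad\text{for all }Y\in\cc .
\]
Taking $Y=\unu$ forces $X\in\cd$. Conversely, let $X\in\cd$ and let $Y$ be simple. If $Y\in\cd$, both sides are the identity. If $Y\notin\cd$, both are zero, since a constituent $W\in\cd$ of $X\ot Y$ would make $Y$ a summand of $X^*\ot W\in\cd$.
\end{proof}

\begin{prop}\label{into}
Let $L$ be a unitary subalgebra of $\ma$ and $\cd=\triv L$. Then $z_\cd$ factors through $L$, and $L=V_\cd$.
\end{prop}

\begin{proof}
Since $\ma$ is connected, so is $L$. Take $e$ as in Proposition \ref{sep} and put $z=(\id\ot\eps)e\colon\unu\to L$. Compose \eqref{central} with $\id\ot\eps$, and $me=u$ with $\eps$. As $\eps$ is multiplicative, we obtain
\[
m(\id_L\ot z)=z\ot\eps|_L,\qquad\eps z=1 .
\]
On a simple object $X$ the element $z$ acts by a scalar $z_X$. The first identity shows that $z_X\alpha_X=z_X(\eps\ot\id_X)$ on $L\ot X$, so $z_X=0$ for $X\notin\cd$. For $X\in\cd$ we have $z_X=\eps z=1$. Hence $z=z_\cd$.

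Now view $e$ as a morphism $\unu\to\ma\ot\ma$ in $\zc$, and put $g=(\ev_\ma\ot\id)(\id\ot e)\colon\ma^*\to\ma$. Then $\eps g=\ev_\ma(\id\ot z_\cd)$, so $g=g_\cd$. By Proposition \ref{sep}, $g$ factors as $\ma^*\twoheadrightarrow L^*\cong L\hookrightarrow\ma$. Its image is therefore $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Unitary subalgebras of $\ma$ are connected, and they are \'etale by Proposition \ref{sep}. By Lemma \ref{basic} each $\triv L$ is a fusion subcategory. Proposition \ref{into} recovers $L$ from $\triv L$, so the map is injective. Given $\cd$, let $L$ be the unitary subalgebra generated by $V_\cd$. Then $\triv L=\cd$ by Lemma \ref{basic} and Proposition \ref{onto}.
\end{proof}

\subsection{On the two lattice operations}

\begin{proof}[Proof of Theorem \ref{main3}]
By commutativity, $LM$ is the unitary subalgebra generated by $L+M$. So the first formula is contained in Lemma \ref{basic}.

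Clearly $L\subseteq M$ implies $\triv M\subseteq\triv L$. Conversely, if $\triv M\subseteq\triv L$, then $\triv{LM}=\triv M$. By Theorem \ref{main1} this gives $LM=M$, so $L\subseteq M$. The bijection is thus an anti-isomorphism of partially ordered sets. It carries the meet $L\cap M$ to the join $\triv L\vee\triv M$.
\end{proof}

\subsection{Comparison with the earlier descriptions}
Suppose that $\cc$ is pivotal. The character $\chi_X\colon\ma\to\unu$ is the partial trace of $\alpha_X$ over $X$. The subcategory $\cs_L$ of \cite{Bu} consists of the direct sums of simple objects $X$ with $\chi_X|_L=\dim(X)\,\eps|_L$.

For arbitrary $\cc$, the subcategory $\beta(L)$ of \cite{DMNO} consists of the objects $X$ such that the right $\ma$-module $R(X)$ is dyslectic over $L$. The computation identifying it below can also be found in \cite[Section 2]{SY2}.

\begin{prop}\label{compare}
For every unitary subalgebra $L$ of $\ma$ one has $\beta(L)=\triv L$. If $\cc$ is pivotal, then also $\cs_L=\triv L$.
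\end{prop}

\begin{proof}
Put $N=R(X)$, and let $q\colon N\to X$ be the counit, an epimorphism in $\cc$. The action $N\ot L\to N$ is adjoint to $q\ot\eps$. So $N$ is dyslectic over $L$ if and only if $(q\ot\eps)\sigma_{L,N}\sigma_{N,L}=q\ot\eps$. By naturality of half-braidings,
\[
(q\ot\eps)\sigma_{L,N}=\alpha_X(\id_L\ot q),\qquad q\ot\eps=(\eps\ot q)\sigma_{N,L}.
\]
Cancelling $\sigma_{N,L}$ and then $\id_L\ot q$, the condition becomes $X\in\triv L$.

Let $\cc$ be pivotal and put $\cd=\triv L$. Taking partial traces gives $\cd\subseteq\cs_L$. Conversely, let $X\in\cs_L$ be simple. Since $z_\cd$ factors through $L$, we have $\chi_Xz_\cd=\dim(X)\,\eps z_\cd=\dim(X)\neq0$. But $\chi_Xz_\cd$ is the trace of $p_X$. Hence $p_X\neq0$ and $X\in\cd$.
\end{proof}

Thus the bijection of Theorem \ref{main1} is the one of \cite[Theorem 4.10]{DMNO}, a result that was not used above. In particular, the dimension formula established there reads $\FPdim(\triv L)\FPdim(L)=\FPdim(\cc)$.

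\end{document}
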